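# Exceptional points beyond the single-excitation sector: From memory hierarchies to unconditional signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exceptional point of the equations that store reservoir memory can be invisible in the open system. Chen *et al.* recently proved that it is visible for qubits that hold at most one excitation and couple through one channel to an exponentially correlated reservoir. We prove a transfer theorem for finite-dimensional systems with any Hamiltonian, any number of channels, and any Gaussian reservoir whose correlation matrix is a finite sum of exponentials. It covers both the untruncated coefficient hierarchy of non-Markovian quantum-state diffusion and the noise-averaged hierarchy. The number and sizes of all Jordan blocks at an eigenvalue can be read from unconditional coherences, using an explicitly bounded number of pulses. For a single exponential with memory rate $\gamma$, a coefficient mode of decay rate $\Gamma$ needs at most $\lfloor\Gamma/\gamma\rfloor$ pulses on each side of a waiting time. For a Hermitian coupling and $m$ memory variables, $m$ pulses suffice for every mode. Both bounds are attained. For $N_q$ interacting qubits in a common Lorentzian reservoir, no pulse is needed up to $\lceil N_q/2\rceil$ excitations, and this threshold is sharp for every $N_q\ge2$. These sectors admit exceptional points of order $\binom{N_q}{\lfloor N_q/2\rfloor}$, whereas one excitation allows at most $N_q+1$.

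## I. Introduction

Reservoir memory can be made local in time by adding auxiliary variables. Hierarchical equations of motion [1], hierarchies of pure states [2], and pseudomodes all follow this route, and the relations among them are well understood [3,4]. The enlarged generator is non-Hermitian and can have exceptional points (EPs), where it acquires nontrivial Jordan blocks [5,6]. The auxiliary variables are not system observables, so such a block might belong to the description alone.

Lin *et al.* defined non-Markovian EPs through extended Liouvillians and expanded the reduced state in projections of their generalized eigenmatrices [7]. Those projections can vanish. Zhang *et al.* resolved such EPs by joint tomography of a qubit and its pseudomode [8]. Holst *et al.* derived the polynomial factors in observables of quadratic, number-conserving systems [9]. Ghosh and Miranowicz analyzed the ladder of EPs in the dissipative Jaynes–Cummings model and found further EPs caused by quantum jumps [10]. Different coherence functions are also known to show different orders [11].

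The closest result is due to Chen *et al.* [12], who work with the $O$ operator of non-Markovian quantum-state diffusion (NMQSD) [13]. They prove that each defective decaying mode of its coefficient equations gives a pole of full order in some unconditional coherence. Their proof assumes at most one excitation, a rank-one coupling, and a single-exponential correlation. These assumptions make the $O$ operator noise independent and allow only one Jordan block per decaying eigenvalue. They identify multiple excitations and general correlations as requiring further analysis.

Here we remove all three assumptions and treat the noise-averaged generator as well. The conclusion is also stronger, since it recovers the whole Jordan structure rather than the largest block. Free relaxation cannot do this in general, as we show by counterexamples. A bounded number of pulses always can. The theorem of Ref. [12] is a case in which the bound is zero.

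We then determine when pulses can be avoided for qubits. With one excitation they are never needed, whatever the number of channels or exponentials. For one channel and one exponential they are unnecessary exactly up to half filling, and one pulse on each side suffices above it.

The hierarchies themselves are known, and several of our tools come from control theory. We use minimal realizations [14], the Hautus eigenvector test [15], Krener's accessibility argument [16], and nilpotent approximation [17]. Probing a large system through a small controlled one is an established idea [18], as is extracting reservoir information from pulse sequences [19]. Our contribution is the transfer theorem, its pulse counts, and the sharp threshold for qubits.

## II. Common hierarchy-to-signal framework

Let the system have a finite-dimensional Hilbert space $\mathcal H$, a Hamiltonian $H_S$, and coupling operators $L_a$. We assume that $I$ and the $L_a$ are linearly independent. For one channel this excludes only $L\propto I$. With $\hbar=1$, a factorized initial state, and a Gaussian vacuum reservoir, the linear NMQSD equation is [13]

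$$
\partial_t\psi_t=\Big[-iH_S+\sum_aL_az^*_{a,t}\Big]\psi_t-\sum_{a,a'}L_a^\dagger\int_0^t\alpha_{aa'}(t-s)\frac{\delta\psi_t}{\delta z^*_{a',s}}\,ds .\tag{1}
$$

The integral, summed over $a'$, defines $\bar O_a\psi_t$. Hermitian $L_a$ are allowed, so no rotating-wave approximation is implied. For Hermitian couplings the same equation describes any stationary zero-mean Gaussian reservoir state.

We take the correlation matrix to have the form

$$
\alpha(t)=Ce^{-Dt}B\qquad(t\ge0),\tag{2}
$$

where $D$ is an $m\times m$ matrix whose eigenvalues have positive real parts. This includes every finite sum of decaying exponentials, with complex weights or polynomial prefactors.

We choose $m$ as small as possible. By Kalman's theorem [14], this means that the rows $C_aD^i$ and the columns $D^iB_a$ each span $\mathbb C^m$. Let $\nu\le m$ be the least integer for which the powers $0\le i<\nu$ suffice in both cases. We use a basis in which $D+D^\dagger\succeq2\gamma I$ for some $\gamma>0$. A rescaled Jordan basis has this property.

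### A. The coefficient generator and the averaged generator

Evaluate $\psi_t$ on the histories $z^*_{a,s}=x^Te^{-D(t-s)}B_a$, with $x\in\mathbb C^m$, and call the result $\Psi_t(x)$. Put $b_j^\dagger=x_j$ and $b_j=\partial/\partial x_j$. The chain rule turns Eq. (1) into $\dot\Psi=\mathsf A\Psi$, where

$$
\mathsf A=A_S-b^\dagger Db+\sum_aX_a\,b^\dagger B_a+\sum_aY_a\,C_ab .\tag{3}
$$

This operator acts on $\mathcal V\otimes\mathcal F$, with $\mathcal F$ the Fock space of the $m$ memory variables. The eigenspaces of $\hat k=b^\dagger b$ are called tiers. Here $\mathcal V=\mathcal H$, $A_S=-iH_S$, $X_a=L_a$, and $Y_a=-L_a^\dagger$. We call this case the *coefficient generator* $\mathsf A_\psi$. It generates the hierarchy of Ref. [2] at zero noise.

To see the connection with the $O$ operator, write the propagator of $\Psi_t(x)$ as $F_t(x)\mathsf G(t)$ with $F_t(0)=I$, on an interval where $\mathsf G$ is invertible. Then $\bar O_a=(C_a\partial_xF_t)F_t^{-1}$, including its dependence on these histories. Collect the nonconstant Taylor coefficients of $F_t$ in a column $\mathbf F$, and split $\mathsf A_\psi$ into tier zero (label 0) and the rest (label 1). Then

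$$
\dot{\mathbf F}=\mathsf A_{10}+\mathsf A_{11}\mathbf F-\mathbf F\mathsf A_{00}-\mathbf F\mathsf A_{01}\mathbf F,\qquad \mathbf F(0)=0 .\tag{4}
$$

Thus $\mathsf A_\psi$ is the linear lift of a Riccati equation for the coefficients. In the setting of Ref. [12], the coefficient matrix $M_q$ is similar to $-\mathsf A_\psi^T$ on the one-excitation block, up to a scalar shift. The two have the same Jordan blocks, so we call a defective eigenvalue of $\mathsf A_\psi$ a coefficient EP.

The noise average leads to a second generator of the form (3). Its memory kernel acts on a system operator $Z$ as

$$
\sum_{a,a'}\Big\{-\alpha_{aa'}(t-s)\,[L_a^\dagger,L_{a'}Z]+\alpha^*_{aa'}(t-s)\,[L_a,ZL_{a'}^\dagger]\Big\},\tag{5}
$$

with the commutators taken at time $t$ and the multiplications at time $s$. Choose a basis $Y_a$ for the span of these commutator maps and a basis $X_a$ for the span of the multiplication maps. The kernel becomes $\sum Y_a\chi_{aa'}(t-s)X_{a'}$.

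Now take a minimal triple $(C,D,B)$ for $\chi$, set $\mathcal V=\operatorname{End}\mathcal H$ with the Hilbert–Schmidt product, and put $A_S=-i[H_S,\cdot\,]$. This defines the *averaged generator* $\mathsf A_\rho$. It generates the untruncated hierarchical equations of motion [1,3] with redundant memory variables removed, and it includes quantum jumps. For $\mathsf A_\rho$, the symbols $m$, $\nu$, and $\gamma$ refer to the triple of $\chi$.

Appendix A establishes three properties of both generators. Each has compact resolvent and generates a semigroup. The set $\{I,Y_a\}$ is linearly independent, and so is $\{I,X_a\}$. The matrix elements introduced next equal the physical signals.

### B. Unconditional signals

For $\mathsf A_\psi$, add a reference level $|\mathrm{ref}\rangle$ that neither evolves nor couples to the reservoir. Prepare $(|\mathrm{ref}\rangle+|u\rangle)/\sqrt2$, apply instantaneous unitary pulses $U$ on $\mathcal H$, and measure the coherence $2\langle y|\rho|\mathrm{ref}\rangle$.

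For $\mathsf A_\rho$, add a noiseless control qubit. Prepare $(|{\uparrow},u_0\rangle+|{\downarrow},u_1\rangle)/\sqrt2$, apply pulses that act as $V_0$ or $V_1$ according to the control state, and measure $2\langle{\uparrow},y_0|\rho|{\downarrow},y_1\rangle$. In this case $u=|u_0\rangle\langle u_1|$, $y=|y_0\rangle\langle y_1|$, and $UZ=V_0ZV_1^\dagger$. These signals are multitime correlation functions of system operators.

Neither protocol measures the reservoir or postselects. In both, the vectors $u$ and $y$ span $\mathcal V$ and the pulses span $\operatorname{End}\mathcal V$. A readout and a preparation with $p$ pulses are

$$
\begin{aligned}
\mathcal R&=\langle y,\mathrm{vac}|\,e^{s_1\mathsf A}U_1\cdots e^{s_p\mathsf A}U_p\,e^{s_0\mathsf A},\\
\mathcal P&=e^{s_0'\mathsf A}\,U_p'e^{s_p'\mathsf A}\cdots U_1'e^{s_1'\mathsf A}\,|u,\mathrm{vac}\rangle ,
\end{aligned}\tag{6}
$$

with fixed nonnegative delays. The signal $\mathcal S(t)=\mathcal Re^{t\mathsf A}\mathcal P$ is recorded as a function of the waiting time $t$. Several readouts and preparations give a matrix of signals.

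Let $P_\lambda$ be the spectral projector of an eigenvalue $\lambda$, and let $N_\lambda=(\mathsf A-\lambda)P_\lambda$ have nilpotency index $r$. The Laplace transform of the signal is meromorphic, and near $\lambda$ it reads

$$
\widetilde{\mathcal S}(z)=\sum_{j=0}^{r-1}\frac{\mathcal S_j}{(z-\lambda)^{j+1}}+\text{regular},\qquad \mathcal S_j=\mathcal RN_\lambda^jP_\lambda\mathcal P .\tag{7}
$$

The coefficient $\mathcal S_j$ multiplies $t^je^{\lambda t}/j!$ in the time domain. We say that the Jordan structure at $\lambda$ is *transferred with $p$ pulses* if some finite matrix of $p$-pulse signals satisfies

$$
\operatorname{rank}\mathcal S_j=\operatorname{rank}N_\lambda^jP_\lambda\qquad\text{for all }j\ge0 .\tag{8}
$$

The number of Jordan blocks larger than $j$ is then $\operatorname{rank}\mathcal S_j-\operatorname{rank}\mathcal S_{j+1}$. In particular, one preparation and one readout display the full pole order $r$.

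### C. Transfer of the full Jordan structure

For an eigenvalue with decay rate $\Gamma=-\operatorname{Re}\lambda$, define

$$
K=\left(\frac{c+\sqrt{c^2+4\gamma\Gamma}}{2\gamma}\right)^2,\qquad
c^2=\sum_{j=1}^m\Big\|\sum_aB_{ja}^*X_a^\dagger+\sum_aC_{aj}Y_a\Big\|^2 .\tag{9}
$$

**Transfer theorem.** *Let $\lambda$ be any eigenvalue of $\mathsf A_\psi$ or $\mathsf A_\rho$.*

*(i) Its Jordan structure is transferred with $p=\nu\lfloor K\rfloor$ pulses.*

*(ii) If the $L_a$ are normal and commute with each other, it is also transferred with $p=m$ pulses, whatever $\lambda$, $H_S$, and the coupling strength.*

Appendices B and C give the proofs. The idea of part (i) is that each memory quantum adds to the decay rate, so an eigenvector must have weight in some tier $k\le K$. Pulses then return these $k$ quanta to the system, using at most $\nu$ steps for each.

The bound is simplest for a sum of Lorentzians, $\alpha(t)=\sum_lW_le^{-d_lt}$ with $W_l\succeq0$ and distinct $d_l$. Factoring each $W_l$ at its rank gives a minimal triple with diagonal $D$ and $C=B^\dagger$. For $\mathsf A_\psi$ this makes $c=0$, so

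$$
p=\nu\left\lfloor\Gamma/\gamma\right\rfloor,\qquad\gamma=\min_l\operatorname{Re}d_l .\tag{10}
$$

A single exponential has $\nu=1$.

Equation (10) shows that every coefficient mode slower than the slowest memory rate is visible in free relaxation, for any system Hamiltonian and coupling. In the model of Ref. [12], all one-excitation modes have $\Gamma<\gamma$. Its transfer result is therefore a $p=0$ case of Eq. (10).

## III. Common-reservoir qubits with many excitations

Consider $N_q$ qubits with $L_a=\sum_j\kappa_{aj}\sigma_j^-$. The Hamiltonian conserves the excitation number $\hat n$ and is otherwise arbitrary. The state $|G\rangle=|0\cdots0\rangle$ has zero energy, and $\mathcal H_n$ denotes the subspace with $n$ excitations.

The generator $\mathsf A_\psi$ conserves $\hat n+\hat k$ and splits into finite blocks $\mathsf A_n$. No extra level is needed, because $|G\rangle$ serves as the reference. For $u,y\in\mathcal H_n$ with $n\geq1$, the preparation $(|G\rangle+|u\rangle)/\sqrt2$ gives

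$$
2\langle y|\rho_t|G\rangle=\langle y,\mathrm{vac}|e^{t\mathsf A_n}|u,\mathrm{vac}\rangle .\tag{11}
$$

By the first step of Appendix B, these coherences carry the full Jordan structure of $\mathsf A_n$ if every eigenvector of $\mathsf A_n$ and of $\mathsf A_n^\dagger$ has a nonzero component in tier zero.

### A. One excitation and an arbitrary kernel

For $n=1$,

$$
\mathsf A_1=\begin{pmatrix}-iH_1&-\kappa^\dagger C\\ B\kappa&-D\end{pmatrix},\tag{12}
$$

where $H_1$ is the restriction of $H_S$ to $\mathcal H_1$. The rows of $\kappa$ are independent because the $L_a$ are.

An eigenvector $(0,w)$ would satisfy $Cw=0$ and $Dw=-\lambda w$. Then $CD^iw=0$ for all $i$, and minimality forces $w=0$. The same argument with $B^\dagger$ and $D^\dagger$ applies to the adjoint.

Hence Eq. (8) holds without pulses for every eigenvalue of $\mathsf A_1$, any coupling rank, and any kernel (2). This includes eigenvalues with several Jordan blocks.

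### B. Transfer without pulses up to half filling

For the rest of this section take one channel with all $\kappa_j\ne0$, and let $\alpha(t)=g^2e^{-dt}$ with $g>0$ and $d=\gamma+i\Omega$. A vector in block $n$ has tier components $v_k\in\mathcal H_{n-k}$, and

$$
(\mathsf A_nv)_k=-(iH_S+kd)v_k+g\sqrt k\,Lv_{k-1}-g\sqrt{k+1}\,L^\dagger v_{k+1}.\tag{13}
$$

If an eigenvector first becomes nonzero in tier $k\ge1$, row $k-1$ gives $L^\dagger v_k=0$. The adjoint has the same form and gives the same condition.

The operator $L^\dagger$ is injective on $\mathcal H_l$ for $l<N_q/2$. This is the standard $\mathfrak{sl}_2$ argument [20]. The invertible map $\bigotimes_j\operatorname{diag}(1,\kappa_j^*)$ conjugates the collective raising operator $J_+$ into $L^\dagger$, and for $w\in\mathcal H_l$,

$$
\|J_+w\|^2=\|J_-w\|^2+(N_q-2l)\|w\|^2 .\tag{14}
$$

A hidden eigenvector therefore requires $n-k\ge N_q/2$ for some $k\ge1$. Consequently, *the free coherences (11) carry the full Jordan structure of $\mathsf A_n$ whenever*

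$$
1\le n\le\lceil N_q/2\rceil ,\tag{15}
$$

*for all excitation-conserving interactions and all coupling strengths.*

The threshold cannot be raised. For every $N_q\ge2$ and every $n$ with $\lceil N_q/2\rceil<n\le N_q$, Appendix D gives explicit parameters for which $\mathsf A_n$ has an EP whose order no coherence (11) attains. Two qubits with two excitations already provide an example.

### C. Pulses above half filling

One pulse on each side restores the transfer for all $n\le N_q$. Let an eigenvector $v$ start in tier $k\ge1$. As shown above, $n-k\ge N_q/2$, so $v_k\perp|G\rangle$ and $k\le N_q-1$.

The operator $Z=L^\dagger|G\rangle\langle v_k|$ is a linear combination of unitaries that fix $|G\rangle$. The tier-zero component of $\mathsf A_\psi^kZv$ is

$$
\sqrt{k!}\,(-g)^k\,\|v_k\|^2\,(L^\dagger)^{k+1}|G\rangle\ne0 .\tag{16}
$$

Thus a combination of one-pulse readouts detects $v$. It is supported on block $n$, since $Z$ changes $\hat n$ by a definite amount. The adjoint argument supplies the preparations. Cycling the relative phase of the initial superposition isolates the required coherence.

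For larger total excitation the count in Eq. (10) can be necessary. Take one qubit with $L=\sigma^-$, $H_S=0$, and $\Omega=0$, together with the reference level of Sec. II B. Block $k+1$ is the Jaynes–Cummings doublet [10]

$$
\mathsf A_{k+1}=\begin{pmatrix}-k\gamma&-g\sqrt{k+1}\\ g\sqrt{k+1}&-(k+1)\gamma\end{pmatrix}.\tag{17}
$$

At $4(k+1)g^2=\gamma^2$ it has a second-order EP at $\lambda=-(k+\tfrac12)\gamma$. No other block has this eigenvalue, because the decay rates in block $n$ lie between $(n-1)\gamma$ and $n\gamma$.

The initial state has at most one excitation, and each pulse adds at most one. With fewer than $k=\lfloor\Gamma/\gamma\rfloor$ preparation pulses, the pole is therefore absent from every signal. The single-exponential bound is attained for every $k$.

### D. Exceptional points of exponentially high order

The one-excitation block has dimension $N_q+1$, which limits the order of its EPs. The blocks covered by Eq. (15) allow much more.

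Fix any nonzero $\kappa_j$ and any $1\le n\le N_q/2$. Appendix E proves that, for all sufficiently small $g>0$, some excitation-conserving $H_S$ gives $\mathsf A_n$ an exact EP of order

$$
r=\binom{N_q}{n}.\tag{18}
$$

By Sec. III B, a free unconditional coherence then contains the term $t^{r-1}e^{\lambda t}$. At $n=\lfloor N_q/2\rfloor$ the order is at least $2^{N_q}/(N_q+1)$. No block has dimension above $2^{N_q}$, so this exponential growth rate is optimal. The construction generally uses $n$-body terms in $H_S$.

## IV. Position-type coupling and the complete noise average

### A. A pulse count independent of the mode

Part (ii) of the theorem covers any single Hermitian coupling, and also commuting families such as site projectors. The Hamiltonian need not commute with them.

For the spin–boson model, $Y=[L,\cdot\,]$ and $\chi=(-\alpha,\alpha^*)$. If $\alpha$ is a sum of pure exponentials, $m$ is the number of distinct exponents in $\alpha$ and $\alpha^*$ together. With one Lorentzian, $m\le2$. Two pulses on each side then expose every Jordan block of the infinite averaged hierarchy, at any coupling strength.

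The count in part (ii) cannot be lowered in general. For every odd $m$, Appendix C gives a dephasing qubit for which $\mathsf A_\psi$ has an eigenvector that no readout with $m-1$ pulses detects.

### B. The averaged spectrum is observable

Equations (7) and (8) identify the spectrum of $\mathsf A_\rho$ with the set of poles of system correlation functions. The Jordan structure is thus independent of the minimal triple used to construct the hierarchy.

Suppose that another linear embedding, such as a pseudomode model, reproduces these signals and has a meromorphic resolvent. The coefficients $\mathcal S_j$ factor through its own spectral operators $N_\lambda'^{\,j}P'_\lambda$, so

$$
\operatorname{rank}N_\lambda'^{\,j}P'_\lambda\ \ge\ \operatorname{rank}N_\lambda^jP_\lambda\qquad(j\ge0).\tag{19}
$$

Every EP of $\mathsf A_\rho$ therefore occurs, with at least the same order, in every such embedding. An EP of an embedding that is absent from $\mathsf A_\rho$ produces no multiple pole in any of these signals.

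For a physical reservoir the signals are bounded, so $|\widetilde{\mathcal S}(z)|\le\mathrm{const}/\operatorname{Re}z$ in the right half-plane. The theorem then excludes eigenvalues with positive real part and defective eigenvalues on the imaginary axis, for both generators. This complements existing spectral studies of the hierarchy and its truncations [21,22].

### C. The oscillator coefficient EP is absent from the mean motion

The theorem treats the two generators separately, and a coefficient EP need not appear in the averaged system dynamics. The position-coupled oscillator of Ref. [12] lies outside our finite-dimensional setting, but it shows this difference by direct calculation.

Take $H_S=\omega(Q^2+P^2)/2+fQ$, $L=\ell Q$, and $\alpha(t)=A_0e^{-(\gamma+i\Omega)t}$, and put $\beta=A_0\ell^2$. Reference [12] shows that the coefficient EP satisfies

$$
2\omega\beta=\Omega(\omega^2+\gamma^2-\Omega^2),\qquad\omega^2<\Omega^2<\omega^2+\gamma^2 .\tag{20}
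$$

That work studies the range $0<\gamma<\omega$ and leaves the applied-force response as a separate problem.

Eliminating the reservoir from the Heisenberg equations gives

$$
\langle\ddot Q\rangle+\omega^2\langle Q\rangle+2\omega\ell^2\int_0^t\operatorname{Im}\alpha(t-s)\langle Q(s)\rangle\,ds=-\omega f .\tag{21}
$$

The poles of the force response are the roots of

$$
\Delta(z)=(z^2+\omega^2)\big[(z+\gamma)^2+\Omega^2\big]-2\omega\beta\Omega .\tag{22}
$$

For real $z$ the first term is at least $\omega^2\Omega^2$. Equation (20) with $\gamma<\omega$ gives $2\omega\beta\Omega<\gamma^2\Omega^2<\omega^2\Omega^2$, so there is no real root.

A nonreal double root would make $\Delta=(z^2+\gamma z+a)^2$. The linear coefficient then gives $a=\omega^2$, and the quadratic coefficient gives $\Omega=\omega$, contradicting Eq. (20). Throughout this range, the unconditional mean and the force response have only simple poles at the coefficient EP.

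## V. Physical meaning and scope of the transfer

A mode escapes free relaxation when it is stored entirely in the memory and its return to the system cancels. Below half filling, the qubits always have room to reabsorb a memory quantum. Above half filling they may not, and a pulse makes that room. The general theorem says that finitely many such operations always suffice once redundant memory variables are removed.

The results assume ideal instantaneous pulses and a correlation of the form (2). A thermal reservoir is covered only through such a finite representation. The theorem proves that the residues are nonzero but gives no lower bound on their size. It does not estimate the measurement precision needed to resolve a high-order pole.

Three questions remain open here. We have not shown that the factor $\nu$ in part (i) is necessary. We have not determined the threshold for pulse-free transfer with both several exponentials and several excitations. For $2\le n\le N_q/2$, we have only bounded the largest EP order between $\binom{N_q}{n}$ and $\sum_{l\le n}\binom{N_q}{l}$.

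## VI. Conclusions

For a finite-dimensional system and a Gaussian reservoir with finitely many exponentials, every Jordan block of the minimal coefficient hierarchy and of the minimal averaged hierarchy appears in unconditional signals. The number of pulses is controlled by the decay rate of the mode. For commuting Hermitian couplings, it is controlled by the number of memory variables alone.

For qubits in a common Lorentzian reservoir, transfer in free relaxation extends from one excitation to half filling and can fail in every sector above it. The newly covered sectors contain EPs whose order grows exponentially with the number of qubits.

## Appendix A: The generators and their signals

*Spectrum.* On tier $k$, the operator $b^\dagger Db$ has norm at most $k\|D\|$ and Hermitian part at least $\gamma k$. It is therefore m-sectorial on the domain of $\hat k$. Its resolvent is compact because the tiers are finite dimensional.

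The remaining terms in Eq. (3) are bounded by a multiple of $(\hat k+1)^{1/2}$, so they have relative bound zero. Such a perturbation of an analytic semigroup generator is again one, with the same domain (Theorem III.2.10 of Ref. [23]). This domain embeds compactly, so $\mathsf A$ has compact resolvent and each $P_\lambda$ has finite rank.

The adjoint has the form (3) on the same domain, with

$$
(A_S,X_a,Y_a,C,D,B)\ \longrightarrow\ (A_S^\dagger,Y_a^\dagger,X_a^\dagger,B^\dagger,D^\dagger,C^\dagger).\tag{A1}
$$

*Independence.* For $\mathsf A_\psi$, independence of $\{I,X_a\}$ and of $\{I,Y_a\}$ is our hypothesis. For $\mathsf A_\rho$, every $Y_a$ annihilates the identity matrix, so no combination of them is the identity map.

Suppose that $LZ+ZL'^\dagger=Z$ for all $Z$, with $L,L'$ in the span of the $L_a$. Taking $Z=I$ gives $L+L'^\dagger=I$, and then $[L,Z]=0$ for all $Z$. Both operators are scalars, so both vanish by hypothesis. This contradicts $L+L'^\dagger=I$.

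*Signals.* Expand the physical signal in the coupling, including the pulses in the free system evolution. Wick's theorem gives a sum over pairings of time-ordered system operators. For the reference coherence only the ket couples to the reservoir, and each pair contributes $-L_a^\dagger(t)\alpha_{aa'}(t-s)L_{a'}(s)$. For the control-qubit coherence, each pair contributes the kernel (5).

Now expand $\mathcal Re^{t\mathsf A}\mathcal P$ around $A_S-b^\dagger Db$. The only nonzero contraction is

$$
\langle\mathrm{vac}|\,C_ab\;e^{-(t-s)b^\dagger Db}\;b^\dagger B_{a'}\,|\mathrm{vac}\rangle=C_ae^{-D(t-s)}B_{a'} .\tag{A2}
$$

The two series therefore agree term by term. Over a total time $T$, the terms of order $l$ are bounded by $(\mathrm{const}\cdot T)^l/\sqrt{l!}$. The Fock-space series converges even after multiplication by $\hat k$, so it solves the evolution equation between pulses and equals the semigroup expression.

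## Appendix B: Proof of the general pulse bound

*Step 1: reduction to eigenvectors.* Suppose that the readouts have no common nonzero null vector in $\operatorname{ran}P_\lambda$, and that the vectors $P_\lambda\mathcal P$ span this space. Since it is finite dimensional, finitely many of each suffice. Composing $N_\lambda^j$ with an injective map on the left and a surjective map on the right preserves its rank, which gives Eq. (8).

The common null space of the readouts is invariant under $e^{s\mathsf A}$, because $s_0$ is arbitrary. If it meets $\operatorname{ran}P_\lambda$ nontrivially, it contains an eigenvector. Likewise, if the projected preparations do not span, some eigenvector of $\mathsf A^\dagger$ is orthogonal to all preparations.

The adjoint of a preparation is a readout for $\mathsf A^\dagger$, and the substitution (A1) preserves all hypotheses and the values of $\nu$, $\gamma$, and $c$. It is thus enough to show that no eigenvector $v$ of $\mathsf A$ is annihilated by every $p$-pulse readout. Assume that one is.

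*Step 2: from pulses to words.* Both $\mathsf A^\dagger$ and the pulses preserve vectors supported on finitely many tiers. We may therefore differentiate $\mathcal Rv=0$ at zero delay, first in $s_1$, then in $s_2$, and so on. This gives

$$
\langle y,\mathrm{vac}|\mathsf A^{j_1}U_1\cdots\mathsf A^{j_p}U_p\,v=0\qquad(j_i\ge0),\tag{B1}
$$

with all operators acting to the left. By linearity, each $U_i$ may be any rank-one operator on $\mathcal V$.

Write $v=\sum_ee\otimes f_e$ in an orthonormal basis of $\mathcal V$. For a linear functional $\phi$ on $\operatorname{End}\mathcal V$, let $\phi(\mathsf A^j)$ be the Fock-space operator obtained by applying $\phi$ to the system factor. Matrix elements span all such functionals, so

$$
\langle\mathrm{vac}|\,\phi_1(\mathsf A^{j_1})\cdots\phi_p(\mathsf A^{j_p})\,f_e=0\tag{B2}
$$

for all $e$, $\phi_i$, and $j_i$. Choosing $j_i=0$ and $\phi_i(I)=1$ shows that shorter products vanish too.

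*Step 3: the lowest occupied tier.* Normalize $v$ and put $\bar k=\langle v,\hat kv\rangle$. Let $Z_j$ be the operator inside the norm in Eq. (9). Since $A_S$ is anti-Hermitian,

$$
\Gamma=\operatorname{Re}\langle v,b^\dagger Db\,v\rangle-\operatorname{Re}\sum_j\langle v,Z_jb_jv\rangle\ \ge\ \gamma\bar k-c\sqrt{\bar k}.\tag{B3}
$$

Hence $K$ is real and $\bar k\le K$. The lowest tier $k$ in which $v$ is nonzero satisfies $k\le\lfloor K\rfloor$. Choose $e$ so that $f_e$ is nonzero in that tier.

*Step 4: detecting that tier.* By independence, there are functionals with $\phi^{(0)}(I)=1$, $\phi^{(0)}(Y_a)=0$, $\phi^{(a)}(I)=0$, and $\phi^{(a)}(Y_{a'})=\delta_{aa'}$. Let $\simeq$ denote equality up to a linear combination of $1$ and the $b_j^\dagger$. Then

$$
\Phi_0=\phi^{(0)}(\mathsf A)\simeq-b^\dagger Db,\qquad\Phi_a=\phi^{(a)}(\mathsf A)\simeq C_ab .\tag{B4}
$$

If $\Phi\simeq wb$ for a row $w$, then $[\Phi_0,\Phi]\simeq wDb$. The $i$-fold commutator of $\Phi_0$ with $\Phi_a$ is therefore an operator $\Phi_{a,i}\simeq C_aD^ib$. It is a combination of words of length $i+1$ in $\Phi_0$ and $\Phi_a$.

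In a product of $k$ such operators, any term with fewer than $k$ annihilators tests only tiers below $k$, where $f_e$ vanishes. Thus

$$
\langle\mathrm{vac}|\Phi_{a_1,i_1}\cdots\Phi_{a_k,i_k}f_e=\langle\mathrm{vac}|\prod_{l=1}^k\big(C_{a_l}D^{i_l}b\big)f_e .\tag{B5}
$$

The rows $C_aD^i$ with $i<\nu$ span $\mathbb C^m$, so the bras on the right span the dual of tier $k$. One of them is nonzero on $f_e$.

The left side is a combination of words of length at most $\nu k\le\nu\lfloor K\rfloor$. This contradicts Eq. (B2) and proves part (i).

## Appendix C: Commuting couplings

### 1. Sufficiency of $m$ pulses

If the $L_a$ are commuting normal operators, all $X_a$ and $Y_a$ are diagonal in one orthonormal basis of $\mathcal V$, for either generator. Steps 1 and 2 of Appendix B still apply. We show that Eq. (B2) with $p=m$ forces each $f=f_e$ to vanish. The argument is algebraic and treats $f$ as a power series in $x$.

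*Grading.* Let $\mathcal E_i$ be the span of the rows $C_aD^l$ with $l<i$. Choose linear coordinates and integer weights $w_j\ge1$ so that $\mathcal E_i$ is spanned by the coordinate rows with $w_j\le i$. Assign weight $w_j$ to $x_j$.

Since $\mathcal E_iD\subset\mathcal E_{i+1}$, we have $D_{jl}=0$ for $w_l>w_j+1$. Let $D^0$ retain only the entries with $w_l=w_j+1$. This matrix is nilpotent. The row $C_a(D^0)^i$ is the weight-$(i+1)$ part of $C_aD^i$, so these rows also span $\mathbb C^m$.

The operator

$$
\mathsf A^0=\sum_aY_a\,C_a\partial_x-x^TD^0\partial_x\tag{C1}
$$

lowers the weight by exactly one, and $\mathsf A-\mathsf A^0$ never lowers it. On a joint eigenvector of the $Y_a$ with eigenvalues $\eta_a$, the operator $\mathsf A^0$ acts as the vector field

$$
\xi_\eta=\Big(\sum_a\eta_aC_a-x^TD^0\Big)\partial_x .\tag{C2}
$$

Suppose that $f\ne0$, and let $f^{(w)}$ be its nonzero component of lowest weight $w$. In Eq. (B2), take each $\phi_i$ to be the expectation in a joint eigenvector, with field $\xi_i$. For $j_1+\dots+j_m=w$, only $\mathsf A^0$ and $f^{(w)}$ contribute, so

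$$
\big(\xi_1^{j_1}\cdots\xi_m^{j_m}f^{(w)}\big)(0)=0 .\tag{C3}
$$

For any other total degree, Eq. (C3) holds by homogeneity.

The flow $\varphi^i_s$ of $\xi_i$ is polynomial in $s$ and $x$, because $D^0$ is nilpotent. Equation (C3) therefore says that $f^{(w)}$ vanishes at every point $\varphi^m_{s_m}\circ\cdots\circ\varphi^1_{s_1}(0)$, for every choice of fields.

*Dimension count.* We use an algebraic form of Krener's argument [16]. No nontrivial combination of the $Y_a$ is a scalar, so the differences of the fields $\xi_\eta$ span all the $C_a\partial_x$. Commutators then give every $C_a(D^0)^i\partial_x$. The Lie algebra of the fields thus contains every $\partial/\partial x_j$.

Put $\mathcal Z_0=\{0\}$, and let $\mathcal Z_i$ be the Zariski closure of the points reached by the first $i$ flows. It is irreducible, being the closure of a polynomial image of $\mathbb C^i$, and it contains $\mathcal Z_{i-1}$.

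If $\mathcal Z_i$ is invariant under all the flows, its ideal is closed under all partial derivatives. A nonzero ideal with this property contains $1$, which is impossible because $0\in\mathcal Z_i$. In that case $\mathcal Z_i=\mathbb C^m$. Otherwise, some choice of the next field strictly enlarges the irreducible set and raises its dimension.

Some sequence of $m$ fields therefore gives $\mathcal Z_m=\mathbb C^m$. Then $f^{(w)}=0$, a contradiction. This proves part (ii).

### 2. Necessity for odd $m$

Take a qubit with $H_S=0$, $L=|1\rangle\langle1|$, and $\alpha(t)=g^2\sum_{j=1}^me^{-j\gamma t}$. On the qubit state $|l\rangle$, the generator $\mathsf A_\psi$ acts as

$$
-\sum_jj\gamma\,x_j\partial_j+lg\sum_j(x_j-\partial_j).\tag{C4}
$$

Its propagator composes a function with a flow $\varphi^l_s$ and multiplies it by a fixed factor. The flow is polynomial in $x$ and $e^{-\gamma s}$, and $\varphi^0_s$ sends $x_j$ to $e^{-j\gamma s}x_j$.

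A $p$-pulse readout of $|0\rangle\otimes f$ is a combination of values of $f$ at points $\varphi^0_{s_0}\circ\varphi^{l_p}_{s_p}\circ\cdots\circ\varphi^{l_1}_{s_1}(0)$. Merge equal neighboring flows, and drop an innermost $\varphi^0$, which fixes the origin. What remains is an alternating word of even length at most $p+1$.

For odd $m$ and $p\le m-1$, this length is at most $m-1$. All these points then lie in a polynomial image of $\mathbb C^{m-1}$, so some nonzero polynomial vanishes on them.

The set of points is invariant under $\varphi^0$. We may therefore choose this polynomial $f$ to be homogeneous when $x_j$ has weight $j$. Then $|0\rangle\otimes f$ is an eigenvector annihilated by every such readout, and Eq. (8) fails at $j=0$.

## Appendix D: Hidden exceptional points above half filling

Set $\gamma=1$, $\Omega=0$, and $k=n-\lceil N_q/2\rceil\ge1$. Arrange all but one or two of the qubits in $\lceil N_q/2\rceil-1$ pairs, with $\kappa_j=1$ on every paired qubit.

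The singlet of a pair is annihilated by its contributions to $L$ and $L^\dagger$. The subspace in which all pairs are singlets is therefore invariant, as is its orthogonal complement. In block $n$ of this subspace, the unpaired qubits and the memory share $k+1$ excitations.

Let $H_S$ act on this subspace as a Hamiltonian $H'$ of the unpaired qubits, and on the complement as a large constant. The constant moves all other eigenvalues of $\mathsf A_n$ away from the one constructed below. Resetting the energy of $|G\rangle$ to zero shifts the whole spectrum uniformly.

*Odd $N_q$.* Give the unpaired qubit $\kappa=1$ and take $H'=0$. The invariant block is Eq. (17), which has a second-order EP at $4(k+1)g^2=1$. It occupies tiers $k$ and $k+1$, so its pole is absent from Eq. (11).

*Even $N_q$.* Give the unpaired qubits couplings $\cos\theta$ and $\sin\theta$, and define

$$
|a\rangle=\sin\theta|10\rangle+\cos\theta|01\rangle,\qquad|s\rangle=\cos\theta|10\rangle-\sin\theta|01\rangle .\tag{D1}
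$$

Then $L|11\rangle=|a\rangle$, $L|a\rangle=\sin2\theta\,|00\rangle$, and $L|s\rangle=\cos2\theta\,|00\rangle$. Choose $H'=iJ(|a\rangle\langle s|-|s\rangle\langle a|)$ and $0<\theta<\pi/4$, with

$$
\tan^22\theta=\frac{3k+2}{5k+6},\qquad J=\frac{\tan2\theta}{3},\qquad g^2=\frac{16}{9(5k+6)} .\tag{D2}
$$

Use the basis $|11;k-1\rangle$, $|a;k\rangle$, $|s;k\rangle$, $|00;k+1\rangle$, where the second label is the tier. On this block,

$$
\mathsf A_n+kI=\begin{pmatrix}1&-g\sqrt k&0&0\\ g\sqrt k&0&J&-\sqrt2J\\ 0&-J&0&-\sqrt2/3\\ 0&\sqrt2J&\sqrt2/3&-1\end{pmatrix}.\tag{D3}
$$

Its characteristic polynomial is

$$
\big(z+\tfrac13\big)\Big\{(z-1)\big[z(z+\tfrac23)+3J^2\big]+kg^2\big(z+\tfrac23\big)\Big\}.\tag{D4}
$$

Equation (D2) gives $kg^2=12J^2-4/9$, which makes the expression in braces vanish at $z=-1/3$. This eigenvalue is therefore multiple.

After adding $I/3$ to Eq. (D3), the leading $3\times3$ submatrix has a positive definite symmetric part and is invertible. The eigenspace is thus one dimensional, and the eigenvalue is an EP of some order $r\ge2$.

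Direct multiplication shows that the eigenvector is $(0,0,\sqrt2,1)^T$. It has no component in tier zero, and it spans the range of $N_\lambda^{r-1}$. The pole of order $r$ therefore cancels from every coherence (11).

## Appendix E: Exceptional points of binomial order

Let $1\le n\le N_q/2$ and $r=\binom{N_q}{n}$. Take $H_S=\Omega\hat n+g^2h$, where $h$ is Hermitian and supported on $\mathcal H_n$. After removing the scalar $-in\Omega$, the block $\mathsf A_n$ equals $-\gamma\hat k+g(Lb^\dagger-L^\dagger b)-ig^2h$.

*Reduction to $\mathcal H_n$.* Substitute $\mathbf F=g\mathbf F'$ in the stationary form of Eq. (4) and divide by $g$. At $g=0$ the result is $\gamma\hat k\,\mathbf F'=Lb^\dagger$, and $\hat k$ is invertible above tier zero. The implicit function theorem gives an analytic solution $\mathbf F'=Lb^\dagger/\gamma+O(g)$.

The graph of $\mathbf F$ is an invariant subspace. On it, $\mathsf A_n$ is similar to

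$$
\mathsf A_{00}+\mathsf A_{01}\mathbf F=-g^2Z(g,h),\qquad Z(g,h)=ih+\Lambda+O(g),\tag{E1}
$$

where $\Lambda=L^\dagger L/\gamma$ on $\mathcal H_n$ and $Z$ is analytic. The other eigenvalues stay near $-\gamma,-2\gamma,\dots$. It remains to make $Z$ a single Jordan block.

*Solution at $g=0$.* The matrix $\Lambda$ is nonzero by Eq. (14). It is singular because $\dim\mathcal H_{n-1}<r$, so its eigenvalues $\Lambda_j$ are not all equal.

Put $\zeta=e^{2\pi i/r}$ and order the eigenvalues so that $\sum_j\Lambda_j\zeta^j\ne0$. This is possible because exchanging two unequal eigenvalues changes the sum.

In the discrete Fourier transform of this eigenbasis, $\Lambda$ has a constant diagonal $\bar\Lambda$ and a nowhere-vanishing first superdiagonal. Write $\Lambda=\bar\Lambda I+T+T^\dagger$ with $T$ strictly upper triangular, so that $T^{r-1}\ne0$. The Hermitian choice $h_0=-i(T-T^\dagger)$ gives $Z(0,h_0)=\bar\Lambda I+2T$.

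*Continuation to $g>0$.* Let $Z_0$ be the traceless part of $Z$. It is nilpotent exactly when $\operatorname{tr}Z_0^j=0$ for $j=2,\dots,r$. At $(0,h_0)$, the derivative of these conditions with respect to $h$ is

$$
\delta h\ \longmapsto\ \Big(ij\operatorname{tr}\big[(2T)^{j-1}\delta h\big]\Big)_{j=2}^{r}.\tag{E2}
$$

Suppose that this real-linear map is not onto $\mathbb C^{r-1}$. Then some nonzero polynomial $q$, of degree below $r$ and without constant term, satisfies $\operatorname{Re}\operatorname{tr}[q(T)\delta h]=0$ for every Hermitian $\delta h$. The matrix $q(T)$ is anti-Hermitian and nilpotent, so it vanishes. This contradicts $T^{r-1}\ne0$.

The implicit function theorem now gives a Hermitian $h(g)$ near $h_0$ for which $Z_0$ is nilpotent, for every sufficiently small $g$. By continuity, $Z_0^{r-1}\ne0$. Thus $\mathsf A_n$ has an exact Jordan block of size $r$.
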